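\documentclass[reqno]{amsart}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\title[Rationally connected subvarieties]{Rationally connected
subvarieties of degenerate complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of any characteristic, the common zero locus in $\PP^n$
of forms of degrees $d_i$ with $\sum d_i^2\leq n$ contains a
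geometrically irreducible, rationally connected subvariety, however
singular the locus is. This is an analogue in positive characteristic
of a theorem of Hogadi and Xu. If $\sum d_i^m\leq n$, the subvariety
can be taken to be the first of $m$ varieties over the ground field,
each parametrizing rational curves that connect the one before. The
last is rationally chain connected, and it is rationally connected in
characteristic $0$.
\end{abstract}

\maketitle

\section{Statement of results} \label{sec-sor}

Let $k$ be a field, and let $X\subset\PP^n_k$ be the common zero locus
of nonzero forms $f_1,\dots,f_c$ of positive degrees $d_1,\dots,d_c$.
The scheme $X$ may be reducible, nonreduced or of excess dimension.
When the degrees are small, $X$ is nevertheless known to contain a good
subvariety defined over $k$.
\begin{enumerate}
\item[(i)]
If $\sum d_i\leq n$ and $k$ has characteristic $0$, then $X$ contains a
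geometrically irreducible subvariety, \cite{KAx}.
\item[(ii)]
The same holds in every characteristic if $k$ contains an algebraically
closed field, \cite[Theorem 21.3.6(a)]{FJ}, \cite{Starr}.
\item[(iii)]
A hypersurface of degree $d$ with $d^2\leq n$ contains a geometrically
irreducible subvariety over every field of positive characteristic,
\cite[\S 21.3]{FJ}.
\end{enumerate}
In case (i) the subvariety can be chosen rationally connected,
\cite{HX}. Whether degenerations contain rationally connected
subvarieties in positive characteristic is a question raised in
\cite[Suggestions 7.9]{CT} and in the introduction of \cite{Kartas}.

We answer it for complete intersections in the $C_2$ range. Fix an
uncountable algebraically closed field $\Omega$ containing $k$.
Geometric properties of a geometrically irreducible $k$-scheme $Z$ refer
to the variety $(Z\otimes_k\Omega)_{\mathrm{red}}$. Thus $Z$ is
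\emph{rationally connected} if two general $\Omega$-points lie on an
irreducible rational curve. It is \emph{rationally chain connected} if
they lie on a connected union of rational curves.

\begin{thm} \label{thm-main}
Let $k$ be any field. If $\sum d_i^2\leq n$, then $X$ contains a
geometrically irreducible, rationally connected, closed $k$-subscheme.
\end{thm}

\begin{rmk} \label{rmk-main}
Hence a perfect field is $C_2$ if every geometrically integral,
rationally connected, projective variety over it has a rational point.
In characteristic $0$ such a field is $C_1$, by de Jong
\cite[Theorem 1.4]{Starr} when it contains $\overline{\mathbb{Q}}$, and
by \cite{HX} in general.
\end{rmk}

The closest earlier result is the following. Its proof uses resolution
of singularities and the minimal model program.

\begin{thm}[Hogadi--Xu, \cite{HX}] \label{thm-HX}
Over a field of characteristic $0$, every fiber of a projective, flat
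family over a smooth curve with smooth, rationally connected generic
fiber contains a geometrically irreducible, rationally connected
subvariety.
\end{thm}

In characteristic $p$, Theorem~\ref{thm-main} falls short of this in two
ways. It concerns only degenerations inside $\PP^n$ of complete
intersections, and it assumes $\sum d_i^2\leq n$ where one expects
$\sum d_i\leq n$ to suffice. We also make no claim about separable
rational connectedness.

On the other hand, the stronger inequality gives more than
Theorem~\ref{thm-HX} does, even in characteristic $0$. For smooth
complex complete intersections, de Jong and Starr related the inequality
$\sum d_i^2\leq n$ to rational connectedness of spaces of rational
curves, \cite{dJS}. The next theorem shows that part of this structure
survives every degeneration, for every exponent.

Let $V$ be a vector space over $\Omega$, and let $Z\subset\PP(V)$ be an
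irreducible closed subvariety with affine cone $C$. Write
$V[t]_{\leq e}$ for the space of $V$-valued polynomials of degree at
most $e$. An irreducible closed subvariety
$Z'\subset\PP(V[t]_{\leq e})$ is an \emph{$r$-connecting family of
rational curves on $Z$} if every $y\in Z'$ takes its values in $C$ and
the rational map
$$
Z'\times\Aff^r\dashrightarrow Z^r,\qquad
(y,a_1,\dots,a_r)\mapsto([y(a_1)],\dots,[y(a_r)])
$$
is dominant.

\begin{thm} \label{thm-main2}
Let $k$ be any field, let $m,r\geq 2$ be integers, and assume
$\sum d_i^m\leq n$. There are geometrically irreducible projective
$k$-schemes $Z_1,\dots,Z_m$, with $Z_1$ closed in $X$, such that
\begin{enumerate}
\item[(i)]
$Z_{j+1}$ is an $r$-connecting family of rational curves on $Z_j$ for
$j<m$, and
\item[(ii)]
every projective $\Omega$-variety that is the image of $Z_m$ under a
dominant rational map is rationally chain connected.
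\end{enumerate}
In particular $Z_1,\dots,Z_{m-1}$ are rationally connected. In
characteristic $0$, so is $Z_m$.
\end{thm}

We do not claim that $Z_{j+1}$ is a whole component of the space of
curves on $Z_j$.

The variety $Z_m$ is the center of a valuation on a space of polynomial
maps $\Aff^{m-1}\to\Aff^{n+1}$. This valuation is the unique maximizer
of a concave function, so it is Galois invariant. Maximality forces the
maps landing in any proper subvariety of $Z_j$ to have very large
codimension in $Z_m$. Passing through $r-1$ given points costs much
less, and (i) follows.

\medskip\noindent
\textbf{Sources of the method.}
The dictionary between arcs and log discrepancies comes from work of
Musta\c{t}\u{a} and \cite{ELM}, and from \cite{Zhu} in characteristic
$p$. Proving uniqueness of an extremal valuation by convexity follows
\cite{XZ} and \cite{BLXZ}. We obtain convexity by letting two marked
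points collide, as in the fusion construction of \cite{BD}. The formula
for log discrepancies by the Cartier operator is due to Cascini,
Musta\c{t}\u{a} and Schwede, and Canton extended it to all valuations,
\cite{Canton}. Its relation with the different is in the spirit of
\cite{Temkin}. The multiplicity argument in Lemma~\ref{lem-unif} is
modelled on the classical bound for the degree of a Fano variety,
\cite[V.2]{KRC}. For rational chain connectedness of globally
$F$-regular varieties, which is not used here, see \cite{JLR}.

\section{Proofs} \label{sec-pfs}

Varieties are over $\Omega$ and are identified with their
$\Omega$-points. Valuations are real valued and trivial on $\Omega$, and
they carry the topology of pointwise convergence. Let $V=\Aff^N$, let
$S$ be its coordinate ring, and let $S_D$ be the space of forms of
degree $D$. The \emph{center} of a valuation $v$ that is nonnegative on
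$S$ is the subvariety of $V$ defined by the prime ideal $\{v>0\}$. A
valuation is \emph{divisorial} if it equals $\lambda\ord_E$, where
$\lambda>0$ and $E$ is a prime divisor on a normal birational model. Its
log discrepancy is
$$
A(\lambda\ord_E)=\lambda\bigl(1+\ord_E(dy_1\wedge\dots\wedge dy_N)\bigr).
$$

\begin{lem} \label{lem-approx}
Let $v_i$ be divisorial valuations, nonnegative on $S$, converging to a
nontrivial valuation $v$ with center $C$. Assume
$\liminf A(v_i)\leq a<\infty$. For every $\epsilon>0$, every
neighborhood of $v$ contains a divisorial valuation $w$, nonnegative on
$S$, with center exactly $C$ and with $A(w)\leq a+\epsilon$.
\end{lem}

\begin{proof}
In characteristic $0$ we use \cite[\S\S 4--5]{JM}. There $A$ is extended
to a lower semicontinuous function on all valuations centered on $V$, so
$A(v)\leq a$. Take a log resolution of the ideal of $C$ and of finitely
many given polynomials. The retraction of $v$ to a monomial valuation on
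this resolution is at most $v$, agrees with $v$ on that ideal and those
polynomials, and has log discrepancy at most $A(v)$. Thus its center is
$C$. Perturbing its positive weights to rational numbers gives $w$.

Now let the characteristic be $p>0$. Let $K$ be a function field over
$\Omega$, and let $\omega$ be a nonzero differential form of top degree.
The Cartier operator sends $g\omega$ to $\Phi_\omega(g)\omega$, where
$\Phi_\omega$ is additive and $\Phi_\omega(h^pg)=h\Phi_\omega(g)$. If
$x_1,\dots,x_l$ is a separating transcendence basis and
$\omega=\dlog x_1\wedge\dots\wedge\dlog x_l$, then
$\Phi_\omega(\sum_{0\leq\alpha_i<p}g_\alpha^px^\alpha)=g_0$. For a
valuation $v$ of $K$ set
$$
A_\omega(v)=\sup_{\Phi_\omega(g)\neq 0}
\frac{v(g)-p\,v(\Phi_\omega(g))}{p-1}.
$$
This is lower semicontinuous in $v$, and
$A_{h\omega}(v)=A_\omega(v)+v(h)$. We need three more facts.
\begin{enumerate}
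\item[(a)]
$A_\omega(\ord_E)=1+\ord_E(\omega)$. Indeed, let $x_1$ be a uniformizer,
let the other $x_i$ lift a separating transcendence basis of the residue
field, and take $\omega$ as above. The order of
$\sum g_\alpha^px^\alpha$ is the least order of a term, so both sides
vanish.
\item[(b)]
For a valuation $v$ of $K(u)$ we have
$A_{\omega\wedge\dlog u}(v)\geq A_\omega(v|_K)$. Equality holds if $v$
is a \emph{Gauss extension}, that is, if
$v(\sum g_iu^i)=\min(v(g_i)+iv(u))$ for $g_i\in K$. Indeed,
$\Phi_{\omega\wedge\dlog u}(\sum g_iu^i)=\sum\Phi_\omega(g_{pi})u^i$, and
denominators can be cleared by $p$-th powers.
\item[(c)]
If $K/L$ is finite separable and $\omega$ comes from $L$, then the
operator $\Phi_\omega$ of $K$ restricts to that of $L$. So
$A_\omega(v)\geq A_\omega(v|_L)$.
\end{enumerate}

Choose linear coordinates on $V$ such that $y_1,\dots,y_q$ define a
finite surjection $C\to\Aff^q$, and put $K_0=\Omega(y_1,\dots,y_q)$. Call
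a valuation $v$ of a function field containing $K_0$
\emph{approximable} if it is the limit of a net of divisorial valuations
$w$, trivial on $K_0$, with $\limsup A_\omega(w)\leq A_\omega(v)$. This
does not depend on $\omega$.

\emph{Step 1. A Gauss extension of an approximable valuation is
approximable.} Take Gauss extensions of the approximating valuations
$w$, choosing $w(u)$ near $v(u)$ and commensurable with the value group
of $w$. These are divisorial, and (b) applies.

\emph{Step 2. If $K/L$ is finite separable, $v|_L$ is nontrivial and
approximable, and $A_\omega(v)<\infty$, then $v$ is approximable.} Take
$\omega$ from $L$ and write $\Phi=\Phi_\omega$. By (c), $\Phi$ is
continuous on $L$. There is a basis of $K/L$ of the form $(b_i^p)$, and
$\Phi(\sum h_ib_i^p)=\sum\Phi(h_i)b_i$ for $h_i\in L$. So $\Phi$ extends
continuously to $K\otimes_L\widehat{L}$ and commutes with the trace. It
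preserves each factor of this product of fields, because idempotents are
their own $p$-th powers. Let $\widehat{K}$ be the factor belonging to
$v$, let $\Tr$ be its trace to $\widehat{L}$, and set
$$
\delta=\inf_{g\in\widehat{K}^\times}\bigl(v(\Tr g)-v(g)\bigr)
\in[0,\infty).
$$
Every $h\in L^\times$ is $\Tr g$ for some $g$ with
$v(g)\geq v(h)-\delta-\epsilon$. Then
$$
p\,v(\Phi h)\geq p\,v(\Phi g)+p\delta
\geq v(h)-\epsilon-(p-1)\bigl(A_\omega(v)-\delta\bigr).
$$
Hence $A_\omega(v|_L)+\delta\leq A_\omega(v)$.

By weak approximation there is $g\in K$ whose trace $h=\Tr_{K/L}g$
satisfies $v(h)-v(g)\leq\delta+\epsilon$, and $v'(g)>v(h)$ for every
other extension $v'$ of $v|_L$ to $K$. Every divisorial valuation $w_0$
of $L$ has an extension $w$ with
\begin{equation} \label{eq-trace}
A_\omega(w)+w(g)\leq A_\omega(w_0)+w_0(h).
\end{equation}
To see this, multiply $\omega$ by an element of $L$ so that $h\omega$
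has a simple pole along the divisor of $w_0$. The trace of a regular top
form is regular, so $g\omega$ has a pole along some divisor above it.
Now apply (a).

By (c) and \eqref{eq-trace}, $w(g)\leq w_0(h)$. Let $w_0$ run through a
net approximating $v|_L$. The value of $w$ on a given element of
$K^\times$ is eventually bounded, in terms of its minimal polynomial.
Every cluster point of the $w$ extends $v|_L$ and is at most $v(h)$ on
$g$, so it equals $v$. Thus $w\to v$, and
$\limsup A_\omega(w)\leq A_\omega(v)+\epsilon$ by \eqref{eq-trace}. As
$\epsilon$ is arbitrary, Step 2 follows.

\emph{Step 3. Every nontrivial valuation $v$ of a purely transcendental
function field $K/K_0$ that is trivial on $K_0$ and has
$A_\omega(v)<\infty$ is approximable.} Write $K=K'(y)$ and use induction
on the transcendence degree. If $v$ is trivial on $K'$, then it is
divisorial. Otherwise $v|_{K'}$ is approximable, by (b) and induction.
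Extend $v$ to $\overline{K'}(y)$, and let
$\rho<\rho_0=\sup_{\alpha\in\overline{K'}}v(y-\alpha)$. Let
$\widetilde{v}$ be the Gauss extension of $v$ with $\widetilde{v}(u)=\rho$,
and define $v_\rho(P(y))=\widetilde{v}(P(y+u))$. Then
$v_\rho(y-\beta)=\min(v(y-\beta),\rho)$ for $\beta\in\overline{K'}$, so
$v_\rho\to v$ as $\rho\to\rho_0$. For a top form $\omega'$ of $K'$, two
applications of (b) give
$$
A_{\omega'\wedge dy}(v_\rho)\leq
A_{\omega'\wedge d(y+u)\wedge\dlog u}(\widetilde{v})=
A_{\omega'\wedge dy\wedge\dlog u}(\widetilde{v})=A_{\omega'\wedge dy}(v).
$$
So it suffices to treat $v_\rho$. Choose $\alpha$ with
$v(y-\alpha)\geq\rho$. Over $\overline{K'}$, $v_\rho$ is a Gauss
extension in the variable $y-\alpha$. Choose $z\in K'[y]$ with
$z(\alpha)=0$ and $dz/dy\neq 0$. As a polynomial in $y-\alpha$, $z$ has no
constant term, so the initial forms of its powers have distinct degrees.
Therefore the restriction of $v_\rho$ to $K'(z)$ is a Gauss extension in
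the variable $z$. Since $K/K'(z)$ is finite separable, Steps 1 and 2
apply.

Return to the valuation $v$ of the lemma. It is trivial on $K_0$, and
$A_{dy_1\wedge\dots\wedge dy_N}(v)\leq a$ by (a) and semicontinuity. So it
is approximable. Each $y_i$ satisfies a monic equation over
$\Omega[y_1,\dots,y_q]$ modulo the ideal of $C$. An approximant $w$ near
$v$ is positive on these monic polynomials, so it is nonnegative on $S$.
It is also positive on generators of the ideal of $C$. So its center
lies in $C$ and dominates $\Aff^q$, and hence equals $C$.
\end{proof}

\begin{defn} \label{defn-cyl}
A \emph{cylinder} $W\subset\Omega[[s]]^N$ is the inverse image of an
irreducible closed subset of $(\Omega[s]/s^B)^N$, for some $B$. Its
codimension is the codimension of that subset. It defines a valuation by
$\ord_W(g)=\min_{y\in W}\ord_sg(y)$ for $g\in S$. It is \emph{conical} if
it is stable under multiplication by scalars.
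\end{defn}

We use \cite[Theorem A]{Zhu}, which holds in every characteristic. If
$\ord_W$ is nontrivial, then it is divisorial and
$A(\ord_W)\leq\codim W$. Conversely, let $E$ be a divisor with a center
on $V$ and let $q$ be a positive integer. Then $q\ord_E=\ord_W$ for a
cylinder $W$ of codimension $A(q\ord_E)$.

The \emph{saturation} of $W$ is the closure of the set of arcs
$\lambda y(\mu s)$ with $y\in W$ and $\lambda,\mu\in\Omega^\times$. It is a
conical cylinder, of codimension at most $\codim W$, with the same order
on every form. It contains the constant arc $y(0)$ for each $y\in W$.

For a nonzero form $g$ of degree $D\geq 1$ we have
\begin{equation} \label{eq-bound}
\ord_W(g)\leq D\codim W.
\end{equation}
Indeed, we may assume $g$ is monic in $y_1$. Once the other coordinates
of an arc are fixed, the condition $\ord_sg(y)\geq\mu$ confines $y_1$ to
at most $D$ classes modulo $s^{\lceil\mu/D\rceil}$.

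\begin{lem} \label{lem-fus}
For conical cylinders $W_1$ and $W_2$ there is a conical cylinder $W_0$
with
$$
\codim W_0=\codim W_1+\codim W_2,\qquad
\ord_{W_0}\geq\ord_{W_1}+\ord_{W_2}\ \text{ on } S.
$$
Suppose that $W_1$ and $W_2$ each contain an arc with nonzero constant
term, and let $0\neq g\in S$. Then there are $0\neq\tau\in u\Omega[[u]]$
and $y\in\Omega[[u]][s]^N$ such that
\begin{enumerate}
\item[(i)]
$s^{\ord_{W_1}(h)}(s-\tau)^{\ord_{W_2}(h)}$ divides $h(y)$ for all
$0\neq h\in S$,
\item[(ii)]
$y|_{s=0}$ and $y|_{s=\tau}$ are nonzero, and
\item[(iii)]
$g(y)$ modulo $u$ has order $\ord_{W_0}(g)$ at $s=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let both cylinders be defined modulo $s^B$, and let $P$ be the space of
$N$-tuples of polynomials of degree less than $2B$. Let
$\mathcal{W}\subset P\times\Aff^1$ be the closure of
$$
\{(y,\tau):\tau\neq 0,\ y(s)\in W_1,\ y(s+\tau)\in W_2\}.
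$$
By the Chinese remainder theorem, $\mathcal{W}$ is irreducible of
codimension $\codim W_1+\codim W_2$. It contains $\{0\}\times\Aff^1$. So
its fiber over $\tau=0$ is a nonempty cone of the same pure codimension
in $P$. Let $W_0$ be the cylinder over one of its irreducible
components.

Let $x$ be any $N$-tuple of polynomials. For $(y,\tau)\in\mathcal{W}$ with
$\tau\neq 0$, the tuple $y+s^B(s-\tau)^Bx$ satisfies the same two
conditions as $y$. So it has the divisibility property (i). Divisibility
by a monic polynomial is a closed condition, so this holds identically
on $\mathcal{W}$. At $\tau=0$ these tuples include all polynomial arcs in
$W_0$, which gives the inequality.

For the last assertion choose a polynomial arc $y_0+s^{2B}x\in W_0$, with
$y_0\in P$, on which $g$ has order $\ord_{W_0}(g)$. Choose an
$\Omega[[u]]$-point $(y_1,\tau)$ of $\mathcal{W}$ through $(y_0,0)$ whose
generic point lies in the dense open set where $\tau$, $y_1(0)$ and
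$y_1(\tau)$ are nonzero. Take $y=y_1+s^B(s-\tau)^Bx$.
\end{proof}

For valuations $v,v'$ nonnegative on $S$, set
\begin{gather*}
T_D(v)=\max\sum_i\bigl(1-\exp(-v(g_i))\bigr),\\
|v-v'|_D=\sup_{0\neq g\in S_D}
\bigl|\exp(-v(g)/2)-\exp(-v'(g)/2)\bigr|,
\end{gather*}
where the maximum is over all bases $(g_i)$ of $S_D$. It is attained by
every basis adapted to the filtration defined by $v$. Any two
filtrations have a common adapted basis, and any nonzero form belongs to
a basis adapted to $v$. Computing in such bases gives the following.
\begin{enumerate}
\item[(T1)]
If $2w\geq v+v'$ on $S_D$, then $2T_D(w)\geq T_D(v)+T_D(v')+|v-v'|_D^2$.
\item[(T2)]
If $w=v+aD$ on $S_D$ with $a\geq 0$, then
$T_D(w)\leq T_D(v)+aD\dim S_D$.
\item[(T3)]
$T_D$ is lower semicontinuous, and
$|T_D(v)-T_D(v')|\leq 2\dim S_D\cdot|v-v'|_D$.
\item[(T4)]
If $w\geq v$ on $S_D$, and some $g\in S_D$ has $v(g)=0$ and
$w(g)\geq\lambda$, then $T_D(w)\geq T_D(v)+1-\exp(-\lambda)$.
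\end{enumerate}

\begin{notat} \label{notat-main}
Assume $\sum d_i^m\leq n$. Let $e_1,\dots,e_{m-1}$ be positive integers,
to be chosen later. Put
$$
V_1=\Omega^{n+1},\qquad V_{j+1}=V_j[t_j]_{\leq e_j},\qquad
\Pi=\prod_{j<m}(e_j+1).
$$
From now on $V=V_m$, so $N=(n+1)\Pi$. For each $j\leq m$, a point
$y\in V$ is a polynomial in $t_j,\dots,t_{m-1}$ with values in $V_j$. We
regard $V_j\subset V$ as the constant polynomials. If $g$ is a form of
degree $D$ on $V_j$, then the coefficients of $g(y)$ are forms of degree
$D$ on $V$. For a valuation $v$ nonnegative on $S$, let $v^j(g)$ be the
least value of $v$ on these coefficients. This rule defines a valuation
$v^j$ on the coordinate ring of $V_j$, and $v^m=v$.

Let $s_{j,D}$ be the dimension of the space of forms of degree $D$ on
$V_j$. Set $\psi_{j,D}=(8m\,2^DD\,s_{j,D})^{-1}$ and
$$
\Psi(v)=\Bigl(n+\frac12\Bigr)
\min\Bigl(1,\frac{v^1(f_1)}{d_1},\dots,\frac{v^1(f_c)}{d_c}\Bigr)
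+\sum_{j=1}^m\sum_{D\geq 1}\psi_{j,D}\,T_D(v^j).
$$
We have $\sum_{j,D}\psi_{j,D}D\,s_{j,D}=1/8$. So the double sum in $\Psi$
converges uniformly and is at most $1/8$. The function $\Psi$ is
monotone, is lower semicontinuous, and depends only on the values of $v$
on forms. Note that $\psi_{j,D}$ does not depend on
$e_j,\dots,e_{m-1}$.

A \emph{test} is a pair $(W,b)$ of a conical cylinder and a positive
integer. Its \emph{valuation} is $\ord_W/b$, and its \emph{score} is
$$
G(W,b)=\Psi(\ord_W/b)-\frac{\codim W}{b\,\Pi}.
$$
Let $\gamma$ be the supremum of the scores. A sequence of tests is
\emph{maximizing} if the scores tend to $\gamma$.
\end{notat}

\begin{lem} \label{lem-center}
There is a valuation $v$, nonnegative on $S$, with the following
properties.
\begin{enumerate}
\item[(i)]
The valuations of every maximizing sequence converge to $v$.
\item[(ii)]
The center $M$ of $v$ is a nonzero irreducible cone, and $f_i(y)=0$ for
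all $y\in M$ and all $i$. It is stable under $\Aut(\Omega/k)$ and under
all substitutions $t_j\mapsto\alpha t_j+\beta$.
\item[(iii)]
There is a maximizing sequence of tests $(W,b)$ with $b\to\infty$, such
that each $\ord_W$ has center $M$ and each $W$ contains all constant
arcs in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Requiring every coefficient of $f_i(y)$ to have order at least $d_i$ in
$s$, for each $i$, imposes at most
$\sum_id_i\prod_j(d_ie_j+1)\leq n\Pi$ homogeneous equations on an arc. An
irreducible component $W$ of their zero set has $G(W,1)\geq 1/2$. Thus
$\gamma\geq 1/2$.

Let $(W,b)$ and $(W',b')$ be tests, with valuations $w$ and $w'$. Use
Lemma~\ref{lem-fus} repeatedly to combine $b'$ copies of $W$ and $b$
copies of $W'$ into a cylinder $W''$. The valuation of $(W'',2bb')$ is at
least $(w+w')/2$. By (T1),
$$
2\gamma\geq 2G(W'',2bb')\geq
G(W,b)+G(W',b')+\sum_{j,D}\psi_{j,D}\,|w^j-w'^j|_D^2.
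$$
So the valuations $w_i$ of a maximizing sequence $(W_i,b_i)$ are Cauchy
for each of these distances. The ratios $\codim W_i/b_i$ are bounded, so
by \eqref{eq-bound} the $w_i$ have a finite limit on each nonzero form.
Since $W_i$ is conical, the value of $w_i$ on a polynomial is its least
value on a homogeneous component. Hence the $w_i$ converge to a valuation
$v$ whose center $M$ is a cone. By (T3), $\Psi(w_i)\to\Psi(v)$.
Interleaving two maximizing sequences proves (i).

Since $\Psi(v)\geq\gamma>1/8$, we have $v^1(f_i)>0$ for all $i$. So $v$ is
nontrivial and $f_i(y)=0$ on $M$. Let $a_i$ be the least order of $W_i$
on a linear form. Then $s^{-a_i}W_i$ is a conical cylinder of codimension
$\codim W_i-Na_i$, and (T2) gives
$$
\gamma\geq G(s^{-a_i}W_i,b_i)\geq
G(W_i,b_i)+\Bigl(n+1-\Bigl(n+\frac12\Bigr)-\frac18\Bigr)\frac{a_i}{b_i}.
$$
Thus $a_i/b_i\to 0$, and $M\neq\{0\}$. The group $\Aut(\Omega/k)$ and the
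substitutions with $\alpha\neq 0$ permute the tests and preserve their
scores. By (i) they fix $v$, so they preserve $M$. The case $\alpha=0$
follows because $M$ is closed. This proves (ii).

For large $i$ the valuation $w_i$ is divisorial, and
$A(w_i)\leq\codim W_i/b_i$. The right side tends to
$\Pi(\Psi(v)-\gamma)$. Given $\epsilon>0$, Lemma~\ref{lem-approx} and the
semicontinuity of $\Psi$ give a divisorial valuation $w$ with center $M$
and $\Psi(w)-A(w)/\Pi>\gamma-\epsilon$. After multiplying $w$ by a number
slightly greater than $1$, we may write $w=(q/b)\ord_E$ with $q,b$
positive integers and $b$ as large as we like. Take a cylinder with
valuation $q\ord_E$ and codimension $bA(w)$, and let $W$ be its
saturation. The tests $(W,b)$ prove (iii).
\end{proof}

We keep $v$ and $M$, and call the tests in (iii) the \emph{good tests}.
Fix $\sigma>0$ such that $v>\sigma$ on a finite set of homogeneous
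generators of the ideal $I(M)$. After discarding finitely many good
tests, we have
\begin{equation} \label{eq-deep}
\ord_W(h)>\sigma b\qquad\text{for all } h\in I(M)
\text{ and all good tests } (W,b).
\end{equation}

\begin{lem} \label{lem-chain}
Let $g=(g_0,\dots,g_l)$ be forms of one degree on $V$, with
$g_0\notin I(M)$. The closure $Y\subset\PP^l$ of the image of $M$ under
$g$ is rationally chain connected.
\end{lem}

\begin{proof}
Let $Y$ be cut out by forms $R_\alpha$ of degree at most $D$. Then
$R_\alpha(g)\in I(M)$. Let $z_1,z_2\in M$ be points where $g_0\neq 0$. For
a good test $(W,b)$, let $W_i$ be an irreducible component of
$\{y\in W:y(0)\in\Omega z_i\}$ containing the constant arc $z_i$. It is
conical, of codimension at most $N$ in $W$. Let $W_0$ be the cylinder of
Lemma~\ref{lem-fus}. Then $G(W_0,2b)\geq G(W,b)-(n+1)/b$, so the tests
$(W_0,2b)$ form a maximizing sequence. Since $v(g_0)=0$,
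Lemma~\ref{lem-center}(i) lets us choose $(W,b)$ so that
$\delta=\ord_{W_0}(g_0)$ satisfies $D\delta<\sigma b$.

Take $\tau$ and $y$ as in Lemma~\ref{lem-fus}, for the form $g_0$. Put
$x_i=g_i(y)$. The $x_i$ define a rational map
$x:\Spec\Omega[[u,s]]\dashrightarrow\PP^l$. Apply
Lemma~\ref{lem-fus}(i) to the linear forms vanishing at $z_1$, or at
$z_2$, and use (ii). This shows that $x$ sends the curves $s=0$ and
$s=\tau$ to the points $[g(z_1)]$ and $[g(z_2)]$.

Resolve $x$ by a nonempty sequence of blowings up of closed points.
Consider the chain of exceptional curves joining the strict transform of
$u=0$ to the strict transform of $s=0$. These curves arise by blowing up
nodes of the total transform of $us=0$ that lie on this chain. So the
valuation $\nu$ of each of them is monomial in $u$ and $s$, with positive
weights. The monomial $s^\delta$ occurs in $x_0$, so
$\nu(x_0)\leq\delta\nu(s)$. By \eqref{eq-deep} and
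Lemma~\ref{lem-fus}(i),
$$
\nu(R_\alpha(x))\geq\sigma b\,\nu(s)>D\min_i\nu(x_i).
$$
Hence the whole chain maps into $Y$. The same argument in the coordinates
$u$ and $s-\tau$ applies to the chain joining $u=0$ to $s=\tau$. Both
chains contain the closed point of the strict transform of $u=0$. So
their images connect $[g(z_1)]$ to $[g(z_2)]$ in $Y$.
\end{proof}

For $j\leq m$, let $C_j\subset V_j$ be the closure of the set of values
in $V_j$ of the points of $M$. It is a nonzero irreducible cone, and
$C_m=M$. By Lemma~\ref{lem-center}(ii), $C_j\subset M$. For a closed cone
$Y\subset C_j$, let $M(Y)$ be the closed set of those $y\in M$ all of
whose values in $V_j$ lie in $Y$. It contains $0$.

\begin{lem} \label{lem-codim}
Let $g$ be a form of degree $D\geq 1$ on $V_j$ that does not vanish
identically on $C_j$. Every irreducible component $M'$ of
$M(C_j\cap\{g=0\})$ has codimension at least $\psi_{j,D}\Pi$ in $M$.
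\end{lem}

\begin{proof}
Let $q\geq 1$ be the codimension. The local ring of $M$ at the generic
point of $M'$ has dimension $q$ and infinite residue field. So its
maximal ideal is integral over an ideal generated by $q$ elements
$h_1,\dots,h_q$, \cite{NR}. We may take the $h_i$ in $I(M')$. Hence there
are $a\in S\setminus I(M')$ and $l\geq 1$ such that each coefficient
$g'\in S$ of $g(y)$ satisfies a relation
\begin{equation} \label{eq-int}
a\,g'^l+a_1g'^{l-1}+\dots+a_l\in I(M),\qquad a_i\in(h_1,\dots,h_q)^i.
\end{equation}
Choose $y_0\in M'$ with $a(y_0)\neq 0$, and let $0<\lambda<\sigma/l$.

Let $(W,b)$ be a good test. The conditions
$\ord_sh_i(y)\geq\lceil\lambda b\rceil$ are $q\lceil\lambda b\rceil$
equations, and the constant arc $y_0\in W$ satisfies them. Let $W'$ be an
irreducible component, through $y_0$, of their zero set in $W$. Then
$\ord_{W'}(a)=0$. If some $g'$ had $\ord_{W'}(g')<\lambda b$, then the
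first term of \eqref{eq-int} would have smaller order than the others.
The sum would have order less than $\sigma b$, contradicting
\eqref{eq-deep}. So $\ord_{W'}(g')\geq\lambda b$ for every $g'$.

On the other hand some $g'$ has $\ord_W(g')=0$, because the center of
$\ord_W$ is $M$. Let $W''$ be the saturation of $W'$. By (T4) and
monotonicity,
$$
\gamma\geq G(W'',b)\geq G(W,b)+\psi_{j,D}\bigl(1-\exp(-\lambda)\bigr)
-\frac{q\lceil\lambda b\rceil}{b\,\Pi}.
$$
In the limit over good tests, this gives
$q\lambda\geq\psi_{j,D}\Pi(1-\exp(-\lambda))$. Now let $\lambda\to 0$.
\end{proof}

The bound in Lemma~\ref{lem-codim} deteriorates as $D$ grows. The next
lemma removes this dependence. Fix $j<m$. For $a\in\Omega$ and
$0\neq z\in V_j$, let $L(a,z)\subset V$ be the linear subspace of those
$y$ for which $y|_{t_j=a}$ takes all its values in the line $\Omega z$.
Counting the coefficients of $y|_{t_j=a}$ gives
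\begin{equation} \label{eq-line}
\codim L(a,z)\leq\frac{(n+1)\Pi}{e_j+1}.
\end{equation}

\begin{lem} \label{lem-unif}
For each $j<m$ there is $\epsilon>0$, depending only on
$n,m,e_1,\dots,e_{j-1}$, with the following property. If
$e_j\geq 1/\epsilon$, then for every closed cone $Y\subsetneq C_j$, every
irreducible component of $M(Y)$ has codimension at least $\epsilon\Pi$ in
$M$.
\end{lem}

\begin{proof}
Define a decreasing sequence by $\epsilon_0=\psi_{j,1}$ and
$$
\kappa_\rho=\frac{\epsilon_{\rho-1}}{4(n+1)},\qquad
\epsilon_\rho=\min\Bigl(\kappa_\rho,\
\min_{1\leq D\leq\kappa_\rho^{1-\rho}}\psi_{j,D}\Bigr).
$$
Let $\epsilon$ be the term with $\rho=\dim V_j$, and assume
$e_j\geq 1/\epsilon$. We show by induction on $\rho$ that the codimension
is at least $\epsilon_\rho\Pi$ whenever $\dim Y\leq\rho$. For $\rho=0$,
apply Lemma~\ref{lem-codim} to a linear form.

Let $\rho\geq 1$, write $\kappa=\kappa_\rho$, and let $M'$ be an
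irreducible component of $M(Y)$. Replace $Y$ by the closure of the set of
values of the points of $M'$. Then $Y$ is irreducible, and we may assume
$\dim Y=\rho$. Let $\Delta$ be the degree of $\PP(Y)$.

Suppose $\Delta\leq\kappa^{1-\rho}$, as is the case when $\rho=1$. An
irreducible variety of degree $\Delta$ is an intersection of
hypersurfaces of degree at most $\Delta$. One of these does not contain
$C_j$, and Lemma~\ref{lem-codim} gives the bound.

Suppose $\Delta>\kappa^{1-\rho}$. Choose a nonzero value $z$ of a point
of $M'$ such that $[z]$ is a smooth point of $\PP(Y)$. The connected
group of invertible affine substitutions in each of $t_j,\dots,t_{m-1}$
preserves $M(Y)$, and hence $M'$. As $M'$ is closed, it contains the
constant polynomial $z$. For large $D$, the forms of degree $D$ modulo
$I(Y)$ form a space of dimension asymptotic to
$\Delta D^{\rho-1}/(\rho-1)!$. Vanishing on $\PP(Y)$ to order greater
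than $D/\kappa$ at $[z]$ imposes asymptotically
$(D/\kappa)^{\rho-1}/(\rho-1)!$ conditions. So some form $g\notin I(Y)$,
of some degree $D$, vanishes to that order.

Choose distinct $a_1,\dots,a_l\in\Omega$, where
$l=\lceil\kappa e_j\rceil\leq 2\kappa e_j$. Let $M''$ be an irreducible
component of $M'\cap\bigcap_iL(a_i,z)$ containing $z$. By
\eqref{eq-line}, its codimension in $M'$ is at most
$2(n+1)\kappa\Pi=\epsilon_{\rho-1}\Pi/2$. Take a general $y\in M''$ and
give $t_{j+1},\dots,t_{m-1}$ general values. Because $z\in M''$, the
resulting curve in $Y$ has at each $t_j=a_i$ a value that is a
\emph{nonzero} multiple of $z$. So $g(y)$, a polynomial of degree at most
$De_j$ in $t_j$, has more than $lD/\kappa\geq De_j$ zeros counted with
multiplicity. It therefore vanishes. Thus $M''\subset M(Y\cap\{g=0\})$,
and by induction $M''$ has codimension at least $\epsilon_{\rho-1}\Pi$ in
$M$. Hence $M'$ has codimension at least
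$\epsilon_{\rho-1}\Pi/2\geq\epsilon_\rho\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
Choose $e_1,\dots,e_{m-1}$ in turn so that $e_j\geq r(n+1)/\epsilon$,
where $\epsilon$ is the constant of Lemma~\ref{lem-unif} for $j$.

Each cone $C_j$ is stable under $\Aut(\Omega/k)$. So its ideal is defined
over the fixed field of this group, which is the perfect closure of $k$.
Hence $\PP(C_j)=(Z_j\otimes_k\Omega)_{\mathrm{red}}$ for a reduced,
geometrically irreducible, projective $k$-scheme $Z_j$. By
Lemma~\ref{lem-center}(ii), $Z_1\subset X$. Assertion (ii) is
Lemma~\ref{lem-chain}.

Fix $j<m$. Every point of $C_{j+1}$ is a polynomial in $t_j$ with values
in $C_j$. We show by induction on $l\leq r$ that the evaluation map
$$
\mathrm{ev}_l:\PP(C_{j+1})\times\Aff^l\dashrightarrow\PP(C_j)^l
$$
is dominant. The case $l=0$ is trivial. Take $y_0\in C_{j+1}$ and
$a_1,\dots,a_{l-1}\in\Omega$ such that each $z_i=y_0(a_i)$ is nonzero.
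Recall that $y_0\in M$. Let $M'$ be an irreducible component of
$M\cap\bigcap_{i<l}L(a_i,z_i)$ containing $y_0$. By \eqref{eq-line} and
the choice of $e_j$, its codimension in $M$ is less than $\epsilon\Pi$.
By Lemma~\ref{lem-unif}, the values of the points of $M'$ are dense in
$C_j$.

Write $t'=(t_{j+1},\dots,t_{m-1})$. We have shown that the map
$(y,a,t')\mapsto y(a,t')$ from the irreducible variety
$M'\times\Aff^{m-j}$ to $C_j$ is dominant. It remains dominant on the
open set where every $y(a_i,t')$ is nonzero, and this set is nonempty
because $y_0\in M'$. On it, $y(\,\cdot\,,t')$ is a point of $C_{j+1}$
whose value at $a_i$ is a nonzero multiple of $z_i$. So the closure of
the image of $\mathrm{ev}_l$ contains
$$
\{([z_1],\dots,[z_{l-1}])\}\times\PP(C_j).
$$
By induction these tuples are dense in $\PP(C_j)^{l-1}$. This proves (i).

Since $r\geq 2$, assertion (i) shows that $Z_1,\dots,Z_{m-1}$ are
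rationally connected. In characteristic $0$, assertion (ii) shows that a
smooth projective model of $Z_m$ is rationally chain connected. It is
therefore rationally connected, \cite[IV.3.10]{KRC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Theorem~\ref{thm-main2} with $m=r=2$ and take $Z_1$.
\end{proof}

If $k$ is perfect, the reduced scheme $Z_1$ is geometrically integral,
which justifies Remark~\ref{rmk-main}. Lemmas~\ref{lem-center}
and~\ref{lem-chain} also hold for $m=1$, that is, when $\sum d_i\leq n$.
In that case no variable $t_j$ is available for Lemma~\ref{lem-unif}, and
the method gives only chains of rational curves.

Finally, Theorem~\ref{thm-main2} produces unirational subvarieties. A
point of $Z_j$ is a rational map $\Aff^{j-1}\dashrightarrow Z_1$. Let
$\delta_j$ be the dimension of the image of a general one. These images
cover a dense subset of $Z_1$, so if $\delta_j<\dim Z_1$ then two general
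points of $Z_j$ have different images. A general point of $Z_{j+1}$
contains two such images in its own, so $\delta_{j+1}>\delta_j$. Thus,
when $\sum d_i^m\leq n$, either $Z_1$ is geometrically unirational or any
$r$ general points of $Z_1$ lie on a unirational subvariety of dimension
$m-1$. In characteristic $0$ the rational connectedness of $Z_m$ allows
one more step, and $m-1$ may be replaced by $m$.

\end{document}
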